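\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand\orpr[2]{\langle{#1},{#2}\rangle}
\newcommand\preim{^\gets}
\newcommand\cl{\operatorname{cl}}
\newcommand\ind{\operatorname{ind}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\II{\mathbb{I}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\calO{\mathcal{O}}
\newcommand\cee{\mathfrak{c}}
\newcommand\ZFC{\mathsf{ZFC}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{question}{Question}

\begin{document}

\title[A metrizable space]
      {A one-dimensional metrizable space\\
       that has no finite-dimensional compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct, in $\ZFC$, a metrizable space of small inductive dimension~one
all of whose compactifications are infinite-dimensional.
\end{abstract}

\maketitle

\section*{Introduction}

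The purpose of this paper is to construct
\emph{a metrizable space~$X$ with $\ind X=1$ such that
$\dim K=\ind K=\Ind K=\infty$ for every compact Hausdorff space~$K$ that
contains~$X$.}
No additional axioms are needed.
Here $\ind X=1$ means that the open sets with zero-dimensional or empty
boundary form a base for~$X$, while the clopen sets do not.

The compactification theorem is one of the basic results of dimension theory:
a separable metrizable space has a compactification of the same dimension.
For $\dim$ and $\Ind$ it extends to all normal spaces, by way of the
\v{C}ech-Stone compactification.
For $\ind$ it extends to the zero-dimensional spaces, but
Smirnov~\cite{Smirnov} found a normal space with $\ind=1$ that has no
one-dimensional compactification.
Van~Mill and Przymusi\'nski~\cite{vMP} then constructed a perfectly normal,
first-countable space with $\ind=1$ such that every Lindel\"of space that
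contains it is infinite-dimensional; see also~\cite{Charalambous}.

These spaces are not metrizable, so they leave open whether the
compactification theorem for~$\ind$ holds in the class of metrizable spaces.
Roy's example~\cite{Roy} shows that $\ind$ and $\dim$ may differ in that class,
and van~Douwen~\cite{vanDouwen} and Przymusi\'nski~\cite{Przymusinski} showed
that the finite sum theorem for~$\ind$ fails there.
We know of no earlier metrizable space, not even a consistent example, whose
small inductive dimension goes up in every compactification.
Our example shows that it may go up by any amount.

Section~\ref{sec.prelim} collects the facts from dimension theory that we use
and explains why the familiar metrizable examples do not settle the matter.
The construction occupies section~\ref{sec.construct}.
In section~\ref{sec.variations} we vary it: we determine all possible
relations between $\ind$, $\dim$ and the least dimension of a
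compactification of a metrizable space, and we get finite-dimensional examples
that are finite unions of closed zero-dimensional subspaces.

\section{Preliminaries}\label{sec.prelim}

All spaces are Tychonoff, and \emph{zero-dimensional} refers to~$\ind$.
We write $\II=[0,1]$.

A \emph{partition} between disjoint closed sets $A$ and~$B$ is a closed set
whose complement is the union of two disjoint open sets, one containing~$A$ and
the other containing~$B$.
A family of pairs $\orpr{A_i}{B_i}$, $i<n$, of disjoint closed sets is
\emph{essential} if $\bigcap_{i<n}L_i\neq\emptyset$ whenever each~$L_i$ is a
partition between $A_i$ and~$B_i$.
The pairs of opposite faces of~$\II^n$ form such a family.
By the Theorem on Partitions a normal space satisfies $\dim\ge n$ iff it has an
essential family of $n$~pairs.

For compact spaces we have $\dim\le\ind\le\Ind$, so it suffices to make the
covering dimension of every compactification infinite.
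For metrizable spaces we have $\dim=\Ind$, and the subspace, countable closed
sum, addition and product theorems hold for~$\dim$.
A nonempty metrizable space with a $\sigma$-discrete base of clopen sets has
$\dim=0$.

\bigskip
If $Y$ is metrizable and $\lambda(Y)$ denotes the least value of~$\ind K$,
where $K$ runs through the compactifications of~$Y$, then
$$
\ind Y\le\lambda(Y)\le\ind\beta Y\le\Ind\beta Y=\Ind Y=\dim Y.
$$
Thus the compactification theorem holds for~$Y$ whenever $\ind Y=\dim Y$, and
a counterexample must be a space of Roy's type.

That in itself is not enough.
The spaces of Roy~\cite{Roy}, Kulesza~\cite{Kulesza1,Kulesza2} and
Mr\'owka~\cite{Mrowka1,Mrowka2} are zero-dimensional, and so they have
zero-dimensional compactifications.
Multiplying by a cube does not help, because the compactification can be
multiplied by the same cube.
Such a space has essential families, but a compactification is free to destroy
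them by letting the closures of $A_i$ and~$B_i$ meet.
We have to take this freedom away, and do so without raising $\ind$ above~one.

\bigskip
The facts quoted above can be found in \cite[Chapter~7]{Engelking1}
and~\cite{Engelking2}; for stationary sets we refer to~\cite{Kunen}.

\section{A one-dimensional metrizable space that has no finite-dimensional
         compactification}\label{sec.construct}

We follow the plan of Dow and Hart's construction of a zero-dimensional
$F$-space that is not strongly zero-dimensional~\cite{DowHart}, which descends
from Dowker's example~M in~\cite{Dowker}.
They split a continuum at a dense set of points and let the splits close up
along an ordinal parameter.
The Pressing-Down Lemma shows that a continuous function cannot keep track of
the splits, provided the parameter space is large compared to everything else.

To obtain a metrizable space we give each split its own parameter, which ranges
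over a Baire space of uncountable weight.
This way of gluing is in the tradition of~\cite{Roy,Kulesza1}.
The idea of making every neighbourhood of a zero-dimensional space contain an
arc, or a square, is Mr\'owka's~\cite{Mrowka1,Mrowka2}.
He, and Kulesza~\cite{Kulesza2} for higher dimensions, used an
axiom~$S(\aleph_0)$ whose consistency requires large
cardinals~\cite{Dougherty}; we let the sizes of the parameter spaces increase
instead.
The outcome is an auxiliary zero-dimensional space~$R$.
The step that controls \emph{all} compactifications comes after that: we let
copies of~$R$ converge to the cubes that surround~$R$.

\medskip
We begin with two lemmas.
Let $\kappa$ be a regular uncountable cardinal, with the discrete topology, and
let $E$ be the closed subspace of~$\kappa^\omega$ that consists of the strictly
increasing sequences.
For each $\delta<\kappa$ of cofinality~$\omega$ choose one $c_\delta\in E$ with
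supremum~$\delta$, and let $S$ be the set of these sequences.
Call $A\subseteq S$ \emph{small} if $\{\delta:c_\delta\in A\}$ is not
stationary.
The small sets form a proper $\kappa$-complete ideal.
The first lemma is in the spirit of work of Stone~\cite{Stone} and
Pol~\cite{Pol}.

\begin{lemma}\label{lemma.ladder}
Every subset of~$S$ that is closed in~$E$ is small.
\end{lemma}

\begin{proof}
Suppose $F\subseteq S$ is closed and not small.
Call a finite sequence~$u$ \emph{large} if $\{c\in F:u\subseteq c\}$ is not
small; the empty sequence is large.

Let $u$ be large and $\gamma<\kappa$.
Every $c_\delta\in F$ with $u\subseteq c_\delta$ and $\delta>\gamma$ has a
finite initial segment that properly extends~$u$ and ends above~$\gamma$.
By the Pressing-Down Lemma the last term of that segment is the same for
stationarily many~$\delta$, and then by $\kappa$-completeness so is the whole
segment.
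Thus $u$ has a large proper extension~$u^\gamma$ that ends above~$\gamma$.

In particular there are uncountably many large sequences, so we can fix two
incomparable ones, $v$ and~$w$.
Take $\delta<\kappa$ of cofinality~$\omega$ that contains the terms of $v$
and~$w$, and that contains the terms of~$u^\gamma$ whenever it contains
$\gamma$ and the terms of~$u$.
By repeatedly passing from $u$ to~$u^\gamma$, along a cofinal sequence of
ordinals~$\gamma$ in~$\delta$, we extend $v$ and~$w$ to two elements of~$E$ with
supremum~$\delta$, all of whose initial segments are large.
Both belong to the closed set~$F$.
But $S$ has just one element with supremum~$\delta$.
\end{proof}

The second lemma is a special case of a partition theorem of Rubin and
Shelah~\cite{RubinShelah}; we include the short proof.
Let $\langle D_i:i\in\omega\rangle$ be a sequence of discrete spaces, each with
a proper ideal of small sets.
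A \emph{wide tree} is a nonempty set~$W$ of finite initial segments of points
of~$\prod_iD_i$, closed under taking initial segments, such that for no
$u\in W$ the set $\{a:u^\frown a\in W\}$ is small.

\begin{lemma}\label{lemma.tree}
Let $\nu$ be an infinite cardinal and assume that the ideals are
$\nu^+$-complete.
If $\prod_iD_i$ is covered by at most $\nu$~closed sets then one of these
contains all branches of some wide tree.
\end{lemma}

\begin{proof}
Given a closed set~$F$ we assign ranks to some finite sequences.
A sequence~$u$ has rank~$0$ if no point of~$F$ extends it.
Otherwise its rank is the least $\alpha>0$, if there is one, such that
$u^\frown a$ has rank less than~$\alpha$ for all~$a$ outside a small set.

If $u$ has no rank then the set of~$a$ for which $u^\frown a$ has no rank is not
small.
So if the empty sequence has no rank then the sequences none of whose initial
segments has a rank form a wide tree.
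Its branches are in~$F$, because $F$~is closed.

Suppose now that the empty sequence has a rank for every~$F$ in our cover.
By $\nu^+$-completeness we can choose $a_0$, $a_1$,~\dots\ in such a way that,
for every~$F$, the rank of $\langle a_0,\ldots,a_{i-1}\rangle$ decreases with
each step until it reaches~$0$.
The point $\langle a_i:i\in\omega\rangle$ is then not covered.
\end{proof}

We now turn to the construction.

\subsection*{Splitting the line}

For $m\in\omega$ let $G_m=\{(2j+1)4^{-m}:j\in\ZZ\}$.
These sets are pairwise disjoint and their union~$G$ is dense in~$\RR$.
If $g\in G_m$ then we call~$m$ the \emph{level} of~$g$, written~$\ell(g)$, and
we let $J_g$ be the open interval between the two neighbours of~$g$ in~$G_m$.
Its length is~$4^{1-m}$ and all points of lower level are integer multiples
of~$4^{1-m}$.
Therefore
\begin{itemize}
\item[$(*)$] $J_g$ contains at most one point of~$G$ of level less
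             than~$\ell(g)$.
\end{itemize}
For $t\in\RR$ put $N(t)=\{g\in G:t\in J_g\}$.
If $t\in G_m$ then $N(t)\cap G_m=\{t\}$; if not then $N(t)\cap G_m$ consists of
the two consecutive points of~$G_m$ between which $t$~lies.

Fix an infinite cardinal~$\mu$.
Let $\kappa_0=(2^\mu)^+$ and $\kappa_{m+1}=\kappa_m^+$, and let $E_m$ and~$S_m$
be the sets $E$ and~$S$ associated with~$\kappa_m$.
We define $M(\mu)$ to be the set of pairs~$\orpr tx$, where $t\in\RR$ and $x$~is
a function on~$N(t)$ such that
\begin{itemize}
\item $x(g)\in S_{\ell(g)}$ if $g\neq t$, and
\item $x(t)\in E_{\ell(t)}$ if $t\in G$.
\end{itemize}
We put $\pi(t,x)=t$ and
$$
R(\mu)=\bigl\{\orpr tx\in M(\mu):
        \text{if }t\in G\text{ then }x(t)\notin S_{\ell(t)}\bigr\}.
$$

The topology of~$M(\mu)$ is generated by the following sets, in which $V$~is an
open interval with end points in~$G$:
\begin{itemize}
\item[(a)] $\pi\preim[V]$;
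\item[(b)] $\{\orpr tx:t\in V$ and $u\subseteq x(g)\}$, where
           $\cl V\subseteq J_g$ and $u$~is a finite sequence
           in~$\kappa_{\ell(g)}$;
\item[(c)] $\{\orpr tx:t\in V$ and $x(g)=c\}$, where
           $\cl V\subseteq J_g\setminus\{g\}$ and $c\in S_{\ell(g)}$.
\end{itemize}
So $\pi$~is continuous, and the map $\orpr tx\mapsto x(g)$ is continuous
over~$J_g$ and locally constant over $J_g\setminus\{g\}$.

Each of these subbasic sets is clopen in~$\pi\preim[V]$, and its closure is
contained in the set obtained by writing $\cl V$ for~$V$ in its definition.
By shrinking~$V$ we see that $M(\mu)$~is regular; it is $T_1$ because of (a)
and~(b).
For fixed $V$, $g$ and length of~$u$ the sets in~(b) form a discrete family, and
for fixed $V$ and~$g$ so do the sets in~(c).
Hence $M(\mu)$ has a $\sigma$-discrete base, and by Bing's theorem it is
metrizable.

The subspace~$R(\mu)$ is zero-dimensional.
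Indeed, let $B$ be a subbasic set, with interval~$V$, and let
$\orpr tx\in B\cap R(\mu)$.
For large enough~$m$ there are consecutive points $g$ and~$h$ of~$G_m$ with
$g<t<h$ and $[g,h]\subseteq V$.
The set
$$
C=\bigl\{\orpr{t'}{x'}\in R(\mu):
         g<t'<h,\ x'(g)=x(g)\text{ and }x'(h)=x(h)\bigr\}
$$
is clopen in the part of~$R(\mu)$ over~$(g,h)$.
A point $\orpr g{x'}$ in its closure satisfies $x'(g)=x(g)\in S_m$, by
continuity, and so it does not belong to~$R(\mu)$.
The same goes for~$h$.
Thus $C$~is clopen in~$R(\mu)$.
As $C\subseteq\pi\preim[V]$, the set $B\cap C$ is a clopen neighbourhood
of~$\orpr tx$ in~$R(\mu)$ that is contained in~$B$.

\subsection*{Closing the splits}

Every $e\in\prod_{g\in G}S_{\ell(g)}$ determines a map $s_e:\RR\to M(\mu)$ by
$$
s_e(t)=\bigl\langle t,\ e\mathbin{\upharpoonright}N(t)\bigr\rangle.
$$
The preimage of a subbasic set is empty or equal to~$V$, so $s_e$~is continuous.
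We have $s_e(t)\in R(\mu)$ iff $t\notin G$: as far as $R(\mu)$ is concerned this
line is split at every point of~$G$.
The next lemma plays the part of Lemma~2.1 in~\cite{DowHart}.
It says that $\mu$~many open sets cannot keep track of the splits.

\begin{lemma}\label{lemma.line}
Let $\calO$ be a family of at most~$\mu$ open subsets of~$M(\mu)$, each of which
contains~$R(\mu)$.
Then there is an~$e$ such that $s_e[\RR]\subseteq\bigcap\calO$.
\end{lemma}

\begin{proof}
Put $Y=\bigcap\calO$.
Open sets are $F_\sigma$-sets, so $Y$~is the union of a family~$\mathcal F$ of at
most~$2^\mu$ closed sets.
We must arrange that $s_e(g)\in Y$ for all $g\in G$.

The \emph{tail} of~$g$ is $T(g)=\{h\in N(g):\ell(h)>\ell(g)\}$.
By~$(*)$ the tails are pairwise disjoint.
Fix a well-order~$\prec$ of~$G$ in which lower levels come first.
It orders each tail in type~$\omega$, so it makes sense to speak of wide trees
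for the product
$$
\Pi_g=\prod\bigl\{S_{\ell(h)}:h\in T(g)\bigr\},
$$
whose factors we take to be discrete.

By recursion along~$\prec$ we choose $e(g)$ and a wide tree~$W_g$ for~$\Pi_g$.
When we arrive at~$g$, of level~$m$ say, the values of~$e$ at the lower levels
are known.
For $a\in E_m$ and $\tau\in\Pi_g$ let $p_g(a,\tau)$ be the point~$\orpr gx$ such
that $x$~agrees with~$e$ on the points of~$N(g)$ of level below~$m$, takes the
value~$a$ at~$g$, and agrees with~$\tau$ on~$T(g)$.
The map $p_g:E_m\times\Pi_g\to M(\mu)$ is continuous, because the sets of
type~(c) that mention~$g$ miss~$\pi\preim(g)$.
Our demands are:
\begin{enumerate}
\item $p_g\bigl(e(g),\tau\bigr)\in Y$ for every branch~$\tau$ of~$W_g$;
\item if $g\in T(f)$ then
      $\bigl\langle e(h):h\in T(f),\ h\preceq g\bigr\rangle\in W_f$.
\end{enumerate}

There is at most one~$f$ with $g\in T(f)$.
If it exists then the values chosen so far on~$T(f)$ form a node of the wide
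tree~$W_f$.
In either case the set~$A$ of values for~$e(g)$ that satisfy~(2) is a subset
of~$S_m$ that is not small.

Fix $\tau\in\Pi_g$ for the moment.
If $a\notin S_m$ then $p_g(a,\tau)\in R(\mu)$.
Hence, for every $O\in\calO$, the closed set $\{a\in E_m:p_g(a,\tau)\notin O\}$
is contained in~$S_m$, and by Lemma~\ref{lemma.ladder} it is small.
Since $\mu<\kappa_m$ there is an $a\in A$ such that $p_g(a,\tau)\in Y$.

This shows that $\Pi_g$ is covered by the closed sets
$$
\{\tau:p_g(a,\tau)\in F\},\qquad a\in A,\ F\in\mathcal F.
$$
There are at most~$\kappa_m$ of these, and the ideals on the factors of~$\Pi_g$
are $\kappa_m^+$-complete.
Lemma~\ref{lemma.tree} provides $a\in A$, $F\in\mathcal F$ and a wide tree~$W_g$
such that $p_g(a,\tau)\in F$ for all its branches~$\tau$.
We put $e(g)=a$; then (1) and~(2) hold.

When the recursion is finished $e\mathbin{\upharpoonright}T(g)$ is a branch
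of~$W_g$, by~(2).
So by~(1) we have
$s_e(g)=p_g\bigl(e(g),e\mathbin{\upharpoonright}T(g)\bigr)\in Y$.
\end{proof}

From now on we only need the parts of $M(\mu)$ and~$R(\mu)$ that lie over~$\II$.
The lemma holds for these too, with $s_e[\II]$ in place of~$s_e[\RR]$: add the
open set $\pi\preim[\RR\setminus\II]$ to each member of~$\calO$.

\subsection*{Cubes}

Let $\mu_0=\aleph_0$.
Given~$\mu_i$, let $M_i$ and~$R_i$ be the parts of $M(\mu_i)$ and~$R(\mu_i)$
over~$\II$, and let $\mu_{i+1}=|M_0\times\cdots\times M_i|$.

Fix $n\ge1$ and put
$$
M=\prod_{i<n}M_i \qquad\text{and}\qquad R=\prod_{i<n}R_i.
$$
Then $M$~is metrizable and $R$~is zero-dimensional.
We write $\pi:M\to\II^n$ for the product of the projections and $\pi_i$ for its
$i$th coordinate.
A \emph{section} is a continuous map $s:\II^n\to M$ such that $\pi\circ s$ is
the identity.

\begin{lemma}\label{lemma.cube}
Every open subset~$O$ of~$M$ that contains~$R$ contains the image of a section.
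\end{lemma}

\begin{proof}
For $n=1$ this is Lemma~\ref{lemma.line}.
If $n>1$ then apply that lemma to the open sets
$\{y\in M_{n-1}:\orpr zy\in O\}$, where $z\in\prod_{i<n-1}R_i$; there are at
most~$\mu_{n-1}$ of them.
We get a map $s_e:\II\to M_{n-1}$ such that
$$
O'=\Bigl\{z\in\prod_{i<n-1}M_i:\{z\}\times s_e[\II]\subseteq O\Bigr\}
$$
contains $\prod_{i<n-1}R_i$.
The set~$O'$ is open because $s_e[\II]$ is compact.
By induction it contains the image of a section~$s'$, and $s'\times s_e$ is as
required.
\end{proof}

The \emph{faces} of~$R$ are the sets $A_i=R\cap\pi_i\preim(0)$ and
$B_i=R\cap\pi_i\preim(1)$.

\begin{lemma}\label{lemma.essential}
The pairs $\orpr{A_i}{B_i}$, $i<n$, form an essential family in~$R$.
\end{lemma}

\begin{proof}
If not then there are open sets $U_i\supseteq A_i$ and $V_i\supseteq B_i$
in~$R$, with $U_i\cap V_i=\emptyset$, such that $R=\bigcup_{i<n}(U_i\cup V_i)$.
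As $M$~is metrizable we can extend $U_i$ and~$V_i$ to disjoint open sets $U_i'$
and~$V_i'$ of~$M$.
After removing $\pi_i\preim(1)$ from~$U_i'$ and $\pi_i\preim(0)$ from~$V_i'$
these sets still cover~$R$.

By Lemma~\ref{lemma.cube} they cover the image of a section~$s$.
Shrink their preimages under~$s$ to a closed cover
$\{P_i:i<n\}\cup\{Q_i:i<n\}$ of~$\II^n$.
For each~$i$ the closed sets $P_i\cup\{t:t_i=0\}$ and $Q_i\cup\{t:t_i=1\}$ are
disjoint; let $L_i$ be a partition between them.
Then $\bigcap_{i<n}L_i=\emptyset$, which is impossible in~$\II^n$.
\end{proof}

\subsection*{The space}

Let $\Sigma$ be the set of all sections and let $\rho$ be a metric for~$R$ that
is bounded by~$1$.
We define a metric on
$$
Z=\{\infty\}\cup(\Sigma\times\omega\times R)
$$
as follows.
On $\{s\}\times\{k\}\times R$ we use $2^{-k}\rho$, all points of this set have
distance~$2^{-k}$ to~$\infty$, and the distance between points from different
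sets of this form is the sum of their distances to~$\infty$.
The sets
$$
Z_k=\{\infty\}\cup\bigl\{\langle s,l,y\rangle:l\ge k\bigr\}
$$
are clopen and form a local base at~$\infty$.

For $s\in\Sigma$ and $k\in\omega$ let
$$
P(s,k)=\Bigl\{\bigl\langle s(\pi(y)),\langle s,k,y\rangle\bigr\rangle:
               y\in R\Bigr\}.
$$
Our $n$th space is the following subspace of the metrizable space $M\times Z$:
$$
X_n=\bigl(R\times\{\infty\}\bigr)\cup
    \bigcup\bigl\{P(s,k):s\in\Sigma,\ k\in\omega\bigr\}.
$$
We extend $\pi$ to~$X_n$ by applying it to the first coordinate.
Each $P(s,k)$ is clopen in~$X_n$.
It is the graph of a continuous map, so it is a copy of~$R$, and the obvious
homeomorphism commutes with~$\pi$.
Thus Lemma~\ref{lemma.essential} applies to every~$P(s,k)$.

We show that $\ind X_n\le1$.
The open set $X_n\setminus(R\times\{\infty\})$ is a topological sum of copies
of~$R$.
It is therefore zero-dimensional, and its points have arbitrarily small
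neighbourhoods that are clopen in~$X_n$.

Next take a point~$\orpr x\infty$ and a basic neighbourhood $U\times Z_k$ of it.
Let $C$ be clopen in~$R$ with $x\in C\subseteq U$.
The sets $C$ and~$R\setminus C$ are separated in~$M$, so there is an open
set~$V$ in~$M$ with $C\subseteq V\subseteq U$ and $\cl V\cap R=C$.
The boundary of~$V$ misses~$R$.
It follows that the boundary of $X_n\cap(V\times Z_k)$ in~$X_n$ misses
$R\times\{\infty\}$, and so it is zero-dimensional or empty.

\subsection*{Compactifications}

Let $K$ be any compact Hausdorff space that contains~$X_n$.
We prove that $\dim K\ge n$, by finding one copy~$P(s,k)$ whose opposite faces
have disjoint closures in~$K$.
We use the maximum norm on~$\II^n$.

For $x\in R$ the set
$$
H_x=\bigl\{w\in X_n:\|\pi(w)-\pi(x)\|\ge\tfrac12\bigr\}
$$
is closed in~$X_n$ and does not contain~$\orpr x\infty$.
So there is a continuous function $f_x:K\to\II$ that is equal to~$0$
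at~$\orpr x\infty$ and equal to~$1$ on~$H_x$.
Choose an open neighbourhood~$U_x$ of~$x$ in~$M$ and $k_x\in\omega$ such that
$f_x<\frac12$ on $X_n\cap(U_x\times Z_{k_x})$.

By Lemma~\ref{lemma.cube} the open set $\bigcup_{x\in R}U_x$ contains the image
of a section~$s$.
That image is compact, so there is a finite set $F\subseteq R$ such that
$s[\II^n]\subseteq\bigcup_{x\in F}U_x$.
Let $k=\max\{k_x:x\in F\}$ and $P=P(s,k)$.
Then for every $w\in P$ there is an $x\in F$ with $f_x(w)<\frac12$.

For $i<n$ define a continuous function on~$K$ by
$$
\varphi_i=\min\Bigl(\{1\}\cup
             \bigl\{f_x:x\in F,\ \pi_i(x)<\tfrac12\bigr\}\Bigr).
$$
Let $w\in P$.
If $\pi_i(w)=0$ then take $x\in F$ with $f_x(w)<\frac12$.
We have $w\notin H_x$, hence $\pi_i(x)<\frac12$, and so $\varphi_i(w)<\frac12$.
If $\pi_i(w)=1$ then $w\in H_x$ whenever $\pi_i(x)<\frac12$, and so
$\varphi_i(w)=1$.

Thus the faces $P\cap\pi_i\preim(0)$ and $P\cap\pi_i\preim(1)$ have disjoint
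closures in~$K$.
A partition in~$K$ between these closures meets~$P$ in a partition between the
faces.
By Lemma~\ref{lemma.essential} the $n$~pairs of closures form an essential
family in~$K$, and we find that $\dim K\ge n$.

\smallskip
The example announced in the introduction is the topological sum
$$
X=\bigoplus_{n\ge1}X_n.
$$
It is metrizable, it satisfies $\ind X\le1$, and every compact Hausdorff space
that contains it has infinite covering dimension.
Neither $X$ nor any of the~$X_n$ is zero-dimensional, for then it would have a
zero-dimensional compactification.
So $\ind X=\ind X_n=1$.

\section{Some variations and questions}\label{sec.variations}

The restriction to compact spaces~$K$ is not essential.
If $K$~is any Tychonoff space that contains~$X$ then $\dim\beta K=\infty$.
Hence $\dim K=\Ind K=\infty$ if $K$~is normal, and also $\ind K=\infty$ if
$K$~is Lindel\"of.
So $X$~has the property that van~Mill and Przymusi\'nski established for their
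space.

\subsection*{Prescribed dimensions}

We saw in section~\ref{sec.prelim} that $\ind Y\le\lambda(Y)\le\dim Y$ for
metrizable~$Y$, and $\lambda(Y)=0$ if $\ind Y=0$.
In positive dimensions there are no further restrictions:
\emph{whenever $1\le m\le l\le n\le\infty$ there is a metrizable space~$Y$ with
$\ind Y=m$, $\lambda(Y)=l$ and $\dim Y=n$.}

To see this we first compute the covering dimensions of our spaces.
The subbasic sets of~$M(\mu)$ have clopen traces on
$\pi\preim[\RR\setminus G]$ and on every fiber of~$\pi$.
So these subspaces have $\sigma$-discrete bases of clopen sets, and their
covering dimension is zero.
By the countable closed sum theorem the same holds for~$\pi\preim[G]$, and the
addition theorem gives $\dim M(\mu)\le1$.

Write $R^{(n)}$ for the space~$R$ that we used to build~$X_n$.
The product theorem and Lemma~\ref{lemma.essential} show that $\dim R^{(n)}=n$.
The space~$X_n$ is the union of a closed copy of~$R^{(n)}$ and an open, hence
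$F_\sigma$, sum of such copies.
Therefore $\dim X_n=n$, and it follows that $\lambda(X_n)=n$.

Now put $X_\infty=X$, let $R^{(\infty)}$ be the sum of the~$R^{(n)}$, and let
$\II^\infty$ be the Hilbert cube.
We take
$$
Y=\II^m\oplus X_l\oplus R^{(n)}.
$$
Clearly $\ind Y=m$ and $\dim Y=n$.
Every compactification of~$Y$ contains~$X_l$, so $\lambda(Y)\ge l$.
The sum of $\II^m$, $\beta X_l$ and a zero-dimensional compactification
of~$R^{(n)}$ shows that $\lambda(Y)\le l$.

\subsection*{Closed zero-dimensional pieces}

The examples of van~Douwen and Przymusi\'nski are one-dimensional unions of two
closed zero-dimensional subspaces.
Our spaces have a similar structure:
\emph{$X_n$~is the union of $n+1$ closed zero-dimensional subspaces.}
Each of these has a zero-dimensional compactification, whereas
$\lambda(X_n)=n$.

Fix a metric on~$M$.
The cube~$\II^n$ has arbitrarily fine finite closed covers that split into
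$n+1$ families of pairwise disjoint sets.
For $s\in\Sigma$ and $k\in\omega$ choose such a cover, with families
$\mathcal C_0(s,k)$, \dots,~$\mathcal C_n(s,k)$, whose members are mapped
by~$s$ to sets of diameter at most~$2^{-k}$.
For $C\in\mathcal C_j(s,k)$ call $P(s,k)\cap\pi\preim[C]$ a \emph{$j$-block} of
\emph{index}~$k$, with \emph{shadow}~$s[C]$.
Let $Y_j$ be the union of $R\times\{\infty\}$ and all $j$-blocks.
The sets~$Y_j$ are closed and they cover~$X_n$.

Every $j$-block is zero-dimensional and clopen in~$Y_j$, so only the points
$\orpr x\infty$ need attention.
As before, take a small open neighbourhood~$V$ of~$x$ in~$M$ whose boundary
misses~$R$, and a large~$k$.
Let $W$ be the union of $(V\cap R)\times\{\infty\}$ and the $j$-blocks of index
at least~$k$ whose shadows meet~$V$.
If $y\in V\cap R$ then $W$~contains the neighbourhood $Y_j\cap(V\times Z_k)$
of~$\orpr y\infty$.
If $y\in R\setminus V$ then $y$~has positive distance to~$V$.
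A shadow of sufficiently high index that comes sufficiently close to~$y$
therefore misses~$V$, and so $\orpr y\infty$ is not in the closure of~$W$.
Thus $W$~is clopen in~$Y_j$.
It is contained in~$V'\times Z_k$, where $V'$~is the set of points within
distance~$2^{-k}$ of~$V$, so these sets form a local base at~$\orpr x\infty$.

\subsection*{Questions}

Our spaces are not completely metrizable, and the proof depends on this.
The space~$R$ is closed in~$X_n$, and by Lemma~\ref{lemma.line} its
factor~$R_0$ is not a $G_\delta$-set in~$M_0$.

\begin{question}
Does every completely metrizable space have a compactification with the same
small inductive dimension?
\end{question}

They are also quite large.
The first factor uses the cardinals $\cee^+$, $\cee^{++}$,~\dots, and every
further factor starts above the power set of the preceding ones.

\begin{question}
Is there a metrizable space~$Y$ of weight~$\aleph_1$, or of weight~$\cee$, with
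$\ind Y=1$ and $\lambda(Y)\ge2$?
\end{question}

Finally, some compactifications of~$X$ are only mildly infinite-dimensional.
The one-point compactification of the sum of the spaces~$\beta X_n$ has
transfinite small inductive dimension~$\omega$.
The proof of Lemma~\ref{lemma.cube} starts at the last factor, so it does not
apply to the Hilbert cube.

\begin{question}
Is there, in~$\ZFC$, a metrizable space with $\ind=1$ all of whose
compactifications are strongly infinite-dimensional?
\end{question}

\end{document}
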